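\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,tikz-cd,enumitem,hyperref}
\setlist[enumerate,1]{label={\textup{(\roman*)}},leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notat}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
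\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Lis}{\mathrm{Lis}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lisse}{\triangleleft}
\newcommand{\RG}{R\Gamma}
\newcommand{\einv}{[\tfrac{1}{e}]}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}

\title{The Borel construction via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khan and Ravi that the generalized cohomology of a quotient stack is computed by the Borel construction.
The errors made by two successive approximations fit into a Mayer--Vietoris triangle, and this triangle splits locally.
The splitting gives both the comparison of spectra and, for bounded coefficients, the comparison of cohomology groups in an explicit range.
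The Bernstein--Lunts description of equivariant sheaves follows by descent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be an affine algebraic group over a field $k$, acting on an Artin stack $X$ locally of finite type over $k$.
Equivariant cohomology can be defined using the stack $[X/G]$, or using algebraic approximations to the Borel construction \cite{To,EG,MV}.
Khan and Ravi \cite{KR} showed that the two definitions agree, for ordinary and for generalized cohomology.
In this note we deduce their comparison from a Mayer--Vietoris square.

Fix a representation $V$ of $G$ and a nonempty invariant open $U\subseteq V$ on which $G$ acts freely.
Let $U_\nu\subseteq V^\nu$ consist of the tuples with at least one entry in $U$, and embed $U_\nu$ in $U_{\nu+1}$ by $x\mapsto(x,0)$.
Put $X\times^GU_\nu=[(X\times U_\nu)/G]$ and $d_\nu=\dim U_\nu-\dim G$.

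The next three statements are Theorems A--C of \cite{KR}, with explicit ranges added.
In the first two, $\D$ stands for Betti or $\ell$-adic sheaves.
With $f:[X/G]\to BG$ the projection and $\Lambda$ the constant sheaf, we set $\HH^n_G(X)=\HH^n([X/G],\Lambda)$ and $\HH^{\BM,G}_n(X)=\HH^{-n}([X/G],f^!\Lambda)$.

\begin{thmX}\label{thm:A}
If $X$ is of finite type and finite-dimensional, then the restriction maps
\begin{align*}
\HH^n_G(X)&\to\HH^n(X\times^GU_\nu), &&\nu\geqslant n+2,\\
\HH^{\BM,G}_n(X)&\to\HH^\BM_{n+2d_\nu}(X\times^GU_\nu)(-d_\nu), &&\nu\geqslant 2\dim X-n+2,
\end{align*}
are bijective in the indicated ranges.
In particular, each source is the limit over $\nu$ of the targets.
\end{thmX}

\begin{thmX}\label{thm:B}
The following square of inverse image functors is cartesian:
\[\begin{tikzcd}
\D([X/G])\ar{r}{q^*}\ar{d} & \varprojlim_\nu\D(X\times^GU_\nu)\ar{d}{v^*}\\
\D(X)\ar{r}{p^*} & \varprojlim_\nu\D(X\times U_\nu).
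\end{tikzcd}\]
\end{thmX}

Let $e$ be the characteristic exponent of $k$.
The argument of \cite[\S6]{KR} takes place in $\SH\einv$, and we likewise invert $e$ in the coefficients.

\begin{thmX}\label{thm:C}
Let $E\in\SH(k)$.
Suppose that $\RG(T,E)$ is $n$-coconnective for all smooth $k$-schemes $T$; such an $n$ exists if $E$ is eventually coconnective for the homotopy t-structure.
Then
\[\HH^i([X/G],E\einv)\to\HH^i(X\times^GU_\nu,E\einv)\]
is bijective for $\nu\geqslant n+i+2$.
In particular, the source is the limit over $\nu$ of the targets.
If $X$ is smooth, the same holds without inverting $e$.
\end{thmX}

All three come from the general form of the comparison, which holds over any base (Notation~\ref{not:borel}).
It covers \cite[Thm.~3.6, Cor.~4.1, Prop.~4.15]{KR}.
Here $F^\lisse$ is the lisse extension, recalled in Sect.~\ref{sec:lisse}.

\begin{mainthm}
Let $F$ be an $\A^1$-invariant Nisnevich sheaf on $\Lis_{[X/G]}$, with values in an $\infty$-category $\cC$ with limits.
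\begin{enumerate}
\item If $\cC$ is stable, or if $X\times^GU\to[X/G]$ has Nisnevich-local sections, then
\[F^\lisse([X/G])\to\varprojlim_\nu F^\lisse(X\times^GU_\nu)\]
is invertible.
\item If $F$ takes values in $n$-coconnective spectra, then the fibre of $F^\lisse([X/G])\to F^\lisse(X\times^GU_\nu)$ is $(n-\nu)$-coconnective.
\end{enumerate}
\end{mainthm}

The condition on sections is not written in \cite[Thm.~3.6]{KR}, but the proof there uses it.
For general $\cC$ it is necessary, and it can fail over a finite field (Remark~\ref{rem:sharp}).
For stable $\cC$, which is the case used in Theorems A--C, we show that it is not needed.

Here is the argument in the stable case.
Let $K_\nu$ be the sheaf that measures the error of the $\nu$th approximation, and put $\sU=X\times^GU$.
The open cover $U_{\nu+1}=(U_\nu\times V)\cup(V^\nu\times U)$ gives an exact triangle
\[K_{\nu+1}(T)\to K_\nu(T)\to K_\nu(T\times_{[X/G]}\sU).\]
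Locally on $T$, the second map has a retraction.
So the first map is zero, which gives (i).
Also $K_{\nu+1}(T)[1]$ is a summand of a value of $K_\nu$, which gives (ii).

\subsection*{Earlier work}

In \cite{KR}, parts (i) and (ii) have unrelated proofs.
The first adapts the argument of Morel and Voevodsky \cite[\S4, Prop.~2.3]{MV}, also used by Hoyois \cite[Lem.~2.6]{Ho2}, which solves lifting problems for algebraic simplices of every dimension.
The second is proved for theories represented in a six functor formalism with continuity and topological invariance.
It constructs a t-structure on stacks and bounds the amplitude of $f_!$, in order to use the codimension of $V^\nu\smallsetminus U_\nu$ as in \cite{To,EG}.
Our proof of the Main Theorem uses none of this.
It needs only descent and Hensel's lemma, and Hensel's lemma matters only when there are finite residue fields.

The ideas behind the proof are classical.
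The scheme $U_\nu$ is an algebraic form of Milnor's iterated join \cite{Mi}.
Joshua \cite{Jo} notes this for its complex and \'etale realizations; see also \cite[\S3]{GH} for related motivic models.
The $K_\nu$ form an Adams tower, as in \cite[\S2]{MNN}.
The homotopies in Proposition~\ref{prop:unstable} are the usual ones for contracting $S^\infty$.
The use of a henselian base in Lemma~\ref{lem:good} is in the spirit of Morel's proof of stable connectivity \cite{Mo}.
Our contribution is to combine the join with a local splitting on the lisse site, and to obtain that splitting even when $U$ has no rational point.

To apply the Main Theorem to Theorem~\ref{thm:C}, one must know that $E\einv$ remains bounded on a singular $X$.
This is a statement about schemes with no group action.
It is also needed in \cite[Cor.~4.16]{KR}, where it is left implicit.
We prove it in Lemma~\ref{lem:singular} from known results on the cdh topology.

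\subsection*{Contents}

Sect.~\ref{sec:lisse} fixes the formalism, and Sect.~\ref{sec:approx} contains the argument.
The Main Theorem is deduced in Sect.~\ref{sec:borel}.
Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B} are proved in Sects.~\ref{sec:betti}, \ref{sec:sh} and \ref{sec:cat}.
We do not revisit the applications in \cite{KR} to Chow groups, Riemann--Roch and bordism.

\subsection*{Conventions}

In Sects.~\ref{sec:lisse}--\ref{sec:borel}, $k$ is any commutative ring.
We write $\Sch$ for the category of $k$-schemes of finite type.
Stacks are higher Artin stacks locally of finite type over $k$.
A spectrum is \emph{$n$-coconnective} if $\pi_j=0$ for $j>n$, and a presheaf of spectra is so if all its values are.
This property is preserved by limits.

\section{Lisse extension}\label{sec:lisse}

Let $\sX$ be a stack.
The objects of $\Lis_\sX$ are the smooth morphisms $T\to\sX$ with $T\in\Sch$, and its morphisms are all morphisms over $\sX$.
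For a presheaf $F:\Lis_\sX^\op\to\cC$ and a stack $\sY$ smooth over $\sX$, the \emph{lisse extension} is
\[F^\lisse(\sY)=\varprojlim_{T\in(\Lis_\sX)_{/\sY}}F(T).\]
The presheaf $F$ is \emph{$\A^1$-invariant} if $F(T)\to F(\A^1_T)$ is invertible for all $T$.
It is a \emph{Nisnevich sheaf} if $F(T)$ is the limit of $F$ over every Nisnevich covering sieve of $T$.
So invertibility of a map of sheaves, and $n$-coconnectivity of a sheaf, can be checked on covering sieves.

Let $\Sm_\sX$ consist of the stacks $\sY$ that are smooth, schematic and of finite type over $\sX$.
For such $\sY$, define a presheaf on $\Lis_\sX$ by
\[F^\sY(T)=F(T\times_\sX\sY).\]

\begin{lem}\label{lem:lisse}
Let $F$ be an $\A^1$-invariant Nisnevich sheaf on $\Lis_\sX$, and let $\sY\in\Sm_\sX$.
\begin{enumerate}
\item $F^\sY$ is an $\A^1$-invariant Nisnevich sheaf.
\item If $\sY'\to\sY$ is a vector bundle, then $F^\sY\to F^{\sY'}$ is invertible.
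\item Both $F^\lisse(\sY)$ and $\varprojlim_{T\in\Lis_\sY}F(T)$ map isomorphically to $\varprojlim_{T\in\Lis_\sX}F^\sY(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because base change preserves Nisnevich covers and affine lines.
For (ii), Zariski descent on $T\times_\sX\sY$ reduces us to a trivial bundle.
For (iii), view $T\mapsto T\times_\sX\sY$ as a functor from $\Lis_\sX$ to $(\Lis_\sX)_{/\sY}$, or to $\Lis_\sY$.
In both cases it is right adjoint to the forgetful functor, hence cofinal.
\end{proof}

\begin{rem}\label{rem:big}
Smoothness of $T\to\sX$ plays no role in Sects.~\ref{sec:lisse}--\ref{sec:borel}.
The proofs apply equally if lisse extension is defined using $\Sch_{/\sX}$ in place of $\Lis_\sX$, as in \cite[Def.~1.2]{KR}.
\end{rem}

\section{An approximation lemma}\label{sec:approx}

\begin{notat}\label{not:join}
Let $\sV$ be a vector bundle over a stack $\sX$.
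Let $\sU\subseteq\sV$ be an open substack, of finite type over $\sX$, with nonempty fibres.
All products in this section are over $\sX$.
Let $\sU_\nu\subseteq\sV^\nu$ be the union of the preimages of $\sU$ under the $\nu$ projections, so that $\sU_0=\varnothing$ and $\sU_1=\sU$.
The transition map $\sU_\nu\to\sU_{\nu+1}$ is $x\mapsto(x,0)$.

Fix an $\A^1$-invariant Nisnevich sheaf $F:\Lis_\sX^\op\to\cC$, where $\cC$ has limits.
\end{notat}

\subsection{The stable case}

Assume that $\cC$ is stable, and put
\[K_\nu=\Fib(F\to F^{\sU_\nu}).\]
These are $\A^1$-invariant Nisnevich sheaves, and they form a tower with $K_0=F$.

\begin{prop}\label{prop:stable}
We have $\varprojlim_\nu K_\nu=0$.
If $F$ is an $n$-coconnective sheaf of spectra, then $K_\nu$ is $(n-\nu)$-coconnective.
\end{prop}

The proof rests on a triangle and a splitting.

\begin{lem}\label{lem:triangle}
There is an exact triangle $K_{\nu+1}\to K_\nu\to K_\nu^{\sU}$, in which the first map is the transition map and the second is restriction along $\sU\to\sX$.
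\end{lem}

\begin{proof}
The opens $\sU_\nu\times\sV$ and $\sV^\nu\times\sU$ cover $\sU_{\nu+1}$, and their intersection is $\sU_\nu\times\sU$.
They are vector bundles over $\sU_\nu$ and $\sU$ respectively.
By Mayer--Vietoris and Lemma~\ref{lem:lisse}(ii), we get an isomorphism under $F$
\[F^{\sU_{\nu+1}}\simeq F^{\sU_\nu}\times_{F^{\sU_\nu\times\sU}}F^{\sU}.\]
Its first component is the transition map, because restriction to the zero section is inverse to $F^{\sU_\nu}\to F^{\sU_\nu\times\sV}$.
Thus $K_{\nu+1}$ is the total fibre of the square
\[\begin{tikzcd}
F\ar{r}\ar{d} & F^{\sU}\ar{d}\\
F^{\sU_\nu}\ar{r} & F^{\sU_\nu\times\sU},
\end{tikzcd}\]
whose vertical fibres are $K_\nu$ and $K_\nu^\sU$.
\end{proof}

A section of $T\times\sU\to T$ would split the triangle at $T$.
The following weaker condition is enough.

\begin{defn}
An object $T\in\Lis_\sX$ is \emph{good} if $\A^1_T$ is the union of two principal opens $A_0$ and $A_1$ such that each $A_i\to T$ has a section and there is a $T$-morphism $A_0\cap A_1\to T\times\sU$.
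\end{defn}

If $T$ is good, so is every object mapping to $T$.
If $T\times\sU\to T$ has a section, then $T$ is good, with $A_0=A_1=\A^1_T$.

\begin{lem}\label{lem:good}
\leavevmode
\begin{enumerate}
\item If $T$ is good, then $H(T)\to H(T\times\sU)$ has a retraction for every $\A^1$-invariant Nisnevich sheaf $H:\Lis_\sX^\op\to\cC$.
\item Every object of $\Lis_\sX$ has a Nisnevich cover by good objects.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\cC$ is stable, the Mayer--Vietoris square is a pushout.
So $H(A_0\cap A_1)$ is the pushout of $H(A_0)$ and $H(A_1)$ under $H(\A^1_T)\simeq H(T)$.
The two sections give retractions $H(A_i)\to H(T)$, and these glue to a retraction $H(A_0\cap A_1)\to H(T)$.
Precompose it with $H(T\times\sU)\to H(A_0\cap A_1)$.

(ii) Let $R$ be the henselization of $T$ at a point, and denote reduction to the residue field by a bar.
The data witnessing goodness are of finite presentation.
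So it suffices to construct them over $R$, and then spread them out to a Nisnevich neighbourhood of the point.

Identify $\sV_R$ with $\A^r_R$.
The closed fibre of $\sU_R$ is nonempty, so $\sU_R$ contains a principal open $D(f)$ with $\bar f\neq0$.
Choose $N>\deg f$, and consider the Kronecker substitution
\[\gamma:\A^1_R\to\A^r_R,\qquad x\mapsto(x,x^N,\dots,x^{N^{r-1}}).\]
It takes distinct monomials of $f$ to distinct powers of $x$.
Hence $g=f\circ\gamma$ satisfies $\bar g\neq0$.
Write $\bar g=h\cdot x^m$ with $h(0)\neq0$.
By Hensel's lemma \cite[Tag 04GG]{St}, this coprime factorization lifts to $g=g_0g_1$ in $R[x]$, with $\bar g_0=h$, with $\bar g_1=x^m$, and with $g_1$ monic.

Put $A_i=D(g_i)$.
The $R$-module $R[x]/(g_0,g_1)$ is finite and has zero reduction, so it vanishes.
Thus $A_0\cup A_1=\A^1_R$.
The elements $g_0(0)$ and $g_1(1)$ are units, so $A_i$ contains the constant section $i$.
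Finally, $\gamma$ maps $A_0\cap A_1=D(g)$ into $D(f)\subseteq\sU_R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $T$ be good.
By Lemma~\ref{lem:triangle} and Lemma~\ref{lem:good}(i) for $H=K_\nu$, the transition map $K_{\nu+1}(T)\to K_\nu(T)$ is zero and
\[K_\nu(T\times\sU)\simeq K_\nu(T)\oplus K_{\nu+1}(T)[1].\]
The first fact gives $\varprojlim_\nu K_\nu(T)=0$.
The second shows that if $K_\nu$ is $m$-coconnective, then $K_{\nu+1}(T)$ is $(m-1)$-coconnective.
By Lemma~\ref{lem:good}(ii) and descent, both conclusions extend to all $T$.
The bound follows by induction from $K_0=F$.
\end{proof}

\subsection{The unstable case}

Now let $\cC$ be arbitrary.
We say that $\sU\to\sX$ \emph{has Nisnevich-local sections} if $T\times\sU\to T$ does for every $T\in\Lis_\sX$.

\begin{prop}\label{prop:unstable}
If $\sU\to\sX$ has Nisnevich-local sections, then $F\to\varprojlim_\nu F^{\sU_\nu}$ is invertible.
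\end{prop}

\begin{proof}
By descent, it suffices to check this at an object $T$ for which $T\times\sU\to T$ has a section $u$.
Put $Y_\nu=T\times\sU_\nu$.
The formulas
\[(x,t)\mapsto(x,tu),\qquad(x,t)\mapsto(tx,u)\]
define morphisms $\A^1_{Y_\nu}\to Y_{\nu+1}$.
Together they connect the transition map $x\mapsto(x,0)$ to the map $x\mapsto(0,u)$.
The latter is the projection $p_\nu:Y_\nu\to T$ followed by a section $s_\nu$ of $p_{\nu+1}$.
By $\A^1$-invariance, the tower $\{F(Y_\nu)\}_{\nu\geqslant1}$ is therefore a cofinal part of the tower
\[\cdots\to F(Y_3)\xrightarrow{s_2^*}F(T)\xrightarrow{p_2^*}F(Y_2)\xrightarrow{s_1^*}F(T)\xrightarrow{p_1^*}F(Y_1).\]
The copies of $F(T)$ form another cofinal part, whose transition maps are identities.
So the composite $\varprojlim_\nu F(Y_\nu)\to F(Y_2)\to F(T)$ is invertible.
The canonical map $F(T)\to\varprojlim_\nu F(Y_\nu)$ is a section of it, hence is invertible too.
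\end{proof}

\section{The Borel construction}\label{sec:borel}

\begin{notat}\label{not:borel}
Let $S$ be an algebraic space locally of finite type over $k$, and let $G$ be an fppf group scheme over $S$.
Let $V$ be a vector bundle over $S$ with a linear $G$-action.
Let $U\subseteq V$ be an invariant open, of finite type over $S$, with nonempty fibres.
Let $X$ be a stack over $S$ with $G$-action.
Define $U_\nu$ and $X\times^GU_\nu$ as in the introduction, with products over $S$.
This includes the setting of \cite[Notation~3.1]{KR}.
We never use that $G$ acts freely on $U$.
\end{notat}

\begin{proof}[Proof of the Main Theorem]
Take $\sX=[X/G]$, $\sV=X\times^GV$ and $\sU=X\times^GU$ in Notation~\ref{not:join}.
Then $\sU_\nu=X\times^GU_\nu$.
By Lemma~\ref{lem:lisse}(iii), the map $F^\lisse(\sX)\to F^\lisse(\sU_\nu)$ is the limit over $\Lis_\sX$ of $F\to F^{\sU_\nu}$, naturally in $\nu$.
Limits commute with limits and preserve coconnectivity, so Propositions~\ref{prop:stable} and \ref{prop:unstable} give the result.
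\end{proof}

\begin{rem}\label{rem:sharp}
The condition on sections holds if the residue fields of $S$ are infinite, since a nonempty open of an affine space over an infinite field has a rational point.
It also holds over any $S$ for the usual choice $G\subseteq U=\mathrm{GL}_r\subseteq V=\mathrm{Mat}_r$, since vector bundles are Zariski-locally trivial.

It is necessary for (i) to hold for all sheaves of spaces.
Indeed, let $F(T)$ be a point if $T\times_\sX\sU\to T$ has Nisnevich-local sections, and empty otherwise.
This is an $\A^1$-invariant Nisnevich sheaf.
For $\nu\geqslant1$, every scheme over $\sU_\nu$ maps to $\sU$ Zariski-locally, so $F^\lisse(\sU_\nu)$ is a point.
But $F^\lisse(\sX)$ is empty if the condition fails.
This happens for $X=S=\Spec\mathbf{F}_q$, with $G$ trivial and $U=\A^1\smallsetminus\A^1(\mathbf{F}_q)$.
\end{rem}

Let $\D$ be a Nisnevich sheaf of stable symmetric monoidal $\infty$-categories on $\Sch$.
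Assume that it is \emph{locally $\A^1$-invariant}, meaning that $\D(T)\to\D(\A^1_T)$ is fully faithful for all $T$.
For a stack $\sY$, put $\D(\sY)=\varprojlim_{T\in\Lis_\sY}\D(T)$.
Write $\RG(\sY,\sF)$ for the spectrum of maps from the unit to $\sF$, and $\HH^i=\pi_{-i}\RG$.

\begin{cor}\label{cor:sheaf}
For every $\sF\in\D([X/G])$, we have
\[\RG([X/G],\sF)\simeq\varprojlim_\nu\RG(X\times^GU_\nu,\sF).\]
If $\RG(T,\sF)$ is $n$-coconnective for all $T\in\Lis_{[X/G]}$, then
\[\HH^i([X/G],\sF)\to\HH^i(X\times^GU_\nu,\sF)\]
is bijective for $\nu\geqslant n+i+2$.
\end{cor}

\begin{proof}
Mapping spectra in a limit of stable $\infty$-categories are limits of mapping spectra.
So $F(T)=\RG(T,\sF)$ is an $\A^1$-invariant Nisnevich sheaf.
For the same reason, Lemma~\ref{lem:lisse}(iii) gives $F^\lisse(\sY)\simeq\RG(\sY,\sF)$, naturally in $\sY\in\Sm_{[X/G]}$.
Now apply the Main Theorem.
For $\nu\geqslant n+i+2$, the fibre in part (ii) has $\pi_{-i}=\pi_{-i-1}=0$.
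\end{proof}

\section{Betti and \'etale (co)homology}\label{sec:betti}

From now on $k$ is a field and $S=\Spec k$.
In this section $\D$ denotes Betti or $\ell$-adic sheaves, with the usual operations on stacks \cite{LZ}.
We write $\omega_\sY$ for the dualizing complex, so that $\HH^\BM_j(\sY)=\HH^{-j}(\sY,\omega_\sY)$.
We use two standard facts.
A smooth morphism $t$ of relative dimension $r$ satisfies $t^!\simeq t^*(r)[2r]$, and a scheme $T$ satisfies $\HH^{-j}(T,\omega_T(m))=0$ for $j>2\dim T$ and all $m$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a scheme $T$, the spectrum $\RG(T,\Lambda)$ is $0$-coconnective.
So Corollary~\ref{cor:sheaf} gives the first claim.

Put $g=\dim G$.
Since $BG$ is smooth of dimension $-g$, we have $f^!\Lambda\simeq\omega_{[X/G]}(g)[2g]$.
Hence, for $\sY\to[X/G]$ smooth of relative dimension $r$,
\begin{equation}\label{eq:bm}
\HH^{-j}(\sY,f^!\Lambda)\simeq\HH^\BM_{j+2(r-g)}(\sY)(g-r).
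\end{equation}
We have $\dim\sY\leqslant\dim X+r-g$.
So if $\sY$ is a scheme, \eqref{eq:bm} vanishes for $j>2\dim X$.
Thus Corollary~\ref{cor:sheaf} applies to $f^!\Lambda$ with the bound $2\dim X$.
Finally, \eqref{eq:bm} for $\sY=X\times^GU_\nu$, where $r-g=d_\nu$, identifies the target.
\end{proof}

\section{Generalized cohomology theories}\label{sec:sh}

Take $\D=\SH$.
The first part of Corollary~\ref{cor:sheaf} gives the comparison of spectra for arbitrary coefficients, including those that define Borel--Moore homology.
For the comparison of groups, we need to check the boundedness hypothesis on singular schemes.
The reduction to valuation rings below is a standard technique; compare \cite{EHIK,Kh}.

\begin{lem}\label{lem:singular}
Let $E\in\SH(k)$.
If $\RG(T,E)$ is $n$-coconnective for all smooth $T\in\Sch$, then $\RG(T,E\einv)$ is $n$-coconnective for all $T\in\Sch$.
\end{lem}

\begin{proof}
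For a quasi-compact quasi-separated $k$-scheme $T$, put $F(T)=\RG(T,E\einv)=\RG(T,E)\einv$.
Let $k'$ be the perfect closure of $k$.
We use the following results.
\begin{enumerate}[label=(\alph*)]
\item $F$ is a cdh sheaf, and it takes cofiltered limits with affine transition maps to colimits (\cite[Prop.~3.7]{Ci}, \cite[Prop.~C.12]{Ho1}).
\item $F$ inverts universal homeomorphisms \cite[Thm.~2.1.1]{EK}.
\item For $T\in\Sch$, the cdh $\infty$-topos of $T$ is hypercomplete, and the henselian valuation rings over $T$ form a conservative family of points \cite[\S2.1, Cor.~2.4.16]{EHIK}.
\item A valuation ring over $k'$ with perfect fraction field is a filtered colimit of smooth $k'$-algebras (\cite[Thm.~1.3.2]{Te}; see \cite[\S4]{AD}).
\end{enumerate}

Zariski-locally, a smooth $k'$-scheme is \'etale over some $\A^m_{k'}$.
By topological invariance of the \'etale site, it is then the base change of a smooth $k$-scheme.
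So $F$ is $n$-coconnective on smooth $k'$-schemes, by (b) and Zariski descent.

Let $R$ be a valuation ring over $k$, and let $R'$ be its perfection ($R'=R$ if $e=1$).
By (b), (d) and (a), the spectrum $F(R)\simeq F(R')$ is $n$-coconnective.
By (a), the stalks of $F$ at the points in (c) are of the form $F(R)$.
So (c) shows that $F$ is $n$-coconnective on $\Sch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Corollary~\ref{cor:sheaf} to the inverse image of $E\einv$ on $[X/G]$.
Its hypothesis holds by Lemma~\ref{lem:singular}.
If $X$ is smooth, then every $T\in\Lis_{[X/G]}$ is smooth over $k$.
In that case the corollary applies directly to $E$, and the lemma is not needed.
\end{proof}

\section{Categorification}\label{sec:cat}

Let $\tau$ be the Nisnevich or the \'etale topology.
Let $\D$ be a locally $\A^1$-invariant $\tau$-sheaf of stable $\infty$-categories on $\Sch$, for instance $\SH$ with the Nisnevich topology.
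Following \cite[\S9]{KR}, we extend it to stacks by $\D(\sY)=\varprojlim_{T\in\Sch_{/\sY}}\D(T)$.
The next statement is a form of the description of equivariant sheaves due to Bernstein and Lunts \cite{BL}.

\begin{thm}\label{thm:cat}
In the square of Theorem~\ref{thm:B} formed with this $\D$, the functors $p^*$ and $q^*$ are fully faithful.
If $X\to[X/G]$ has sections $\tau$-locally on every scheme over $[X/G]$, then the square is cartesian.
\end{thm}

\begin{proof}
Let $\sX$ and $\sU_\nu$ be as in Sect.~\ref{sec:borel}.
For $T\in\Sch_{/\sX}$, consider
\[q_T^*:\D(T)\to\varprojlim_\nu\D(T\times_\sX\sU_\nu).\]
Given $A,B\in\D(T)$, apply Proposition~\ref{prop:stable} over the base $T$ to the sheaf $T'\mapsto\Maps_{\D(T')}(A|_{T'},B|_{T'})$.
This shows that $q_T^*$ is fully faithful.
By the cofinality argument of Lemma~\ref{lem:lisse}(iii), $q^*$ is the limit of the $q_T^*$ over $\Sch_{/\sX}$, and $p^*$ is their limit over $\Sch_{/X}$.
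A limit of fully faithful functors is fully faithful, and an object lies in its essential image if and only if each of its components does.

It remains to show that an object $\sG$ lies in the essential image of $q^*$ whenever $v^*\sG$ lies in that of $p^*$.
Consider the condition on $T$ that the component $\sG_T$ lies in the essential image of $q_T^*$.
By assumption, it holds whenever $T\to\sX$ lifts to $X$.
It is $\tau$-local on $T$, because $q_T^*$ is the limit of the $q_{T'}^*$ over any $\tau$-covering sieve.
Hence it holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Betti and $\ell$-adic sheaves satisfy \'etale descent.
If $G$ is smooth, then $G$-torsors are \'etale-locally trivial, and Theorem~\ref{thm:cat} applies.

In general, these $\D$ also invert finite universal homeomorphisms.
So the condition on $T$ in the preceding proof can be checked after such a base change.
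Choose a finite purely inseparable extension $k_1/k$ for which $H=(G_{k_1})_{\mathrm{red}}$ is a smooth subgroup.
If $P\to T$ is the $G$-torsor $T\times_\sX X$, then $P_{k_1}/H\to T$ is a finite universal homeomorphism.
Over it, $P$ reduces to an $H$-torsor, which is \'etale-locally trivial.
So the condition again holds for all $T$.
\end{proof}

\end{document}
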